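\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{nota}[theo]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\title{On the Poincar\'e series of completely symmetric semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A good semigroup is completely symmetric if all its projections are symmetric. F.~Delgado proved that such a semigroup with at most three branches is determined by its Poincar\'e series, and asked whether this holds for any number $r$ of branches. We prove it for $r=5$, and for every $r\geqslant 6$ unless the intersection matrix has two classes of proportional rows of the same size at least $2$. We also prove it for every $r$ when the series is a product of powers of binomials, which extends Yamamoto's theorem on plane curves. For $r=4$, at most two semigroups share a series, and the semigroups of their branches distinguish them. The cases which remain open reduce to matrices with exactly four classes of proportional rows.
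\end{abstract}

\maketitle

\section{Introduction}

Let $C=C_1\cup\dots\cup C_r$ be a reduced curve singularity. The orders of functions along the branches form the semigroup of values $S\subseteq\N^r$, which is symmetric exactly when $C$ is Gorenstein \cite{Del88}. The same orders define a filtration of the local ring, whose Poincar\'e series $P_S(t_1,\ldots,t_r)$ depends only on $S$. For a reducible plane curve, A.~Campillo, F.~Delgado and S.M.~Gusein-Zade \cite{CDG03} identify $P_S$ with the Alexander polynomial of the link. By a theorem of M.~Yamamoto \cite{Yam84}, this polynomial determines the topological type. Thus two plane curves with the same Poincar\'e series have the same semigroup. This fails for arbitrary curves.

In \cite{Del26}, F.~Delgado studies the question for good semigroups in the sense of \cite{BDF00}. He calls such a semigroup \emph{completely symmetric} if all its projections are symmetric. For a curve, this means that every union of branches is Gorenstein. The coordinates of a good semigroup are still called branches. Any two branches $i,j$ of a completely symmetric semigroup have an \emph{intersection number} $\xi_{ij}\geqslant1$, and $S$ can be recovered from $P_S$ and these numbers. We say that $S$ is \emph{determined by its series} if no other completely symmetric semigroup in $\N^r$ has Poincar\'e series $P_S$.

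\begin{theo}[\cite{Del26}]\label{three}
A completely symmetric semigroup with at most three branches is determined by its series.
\end{theo}

Whether this holds for every $r$ is stated as an open problem in \cite{Del26}. We give a positive answer outside an explicit exceptional family of matrices $(\xi_{ij})$.

A set $\{i,j,k,l\}$ of four branches is called a \emph{degenerate quadruple} if at least two of the products
\begin{equation}\label{products}
\xi_{ij}\xi_{kl},\qquad \xi_{ik}\xi_{jl},\qquad \xi_{il}\xi_{jk}
\end{equation}
are equal. Two branches $i,j$ are \emph{twins} if $\xi_{ik}/\xi_{jk}$ does not depend on $k\neq i,j$. This is an equivalence relation, and we call its classes \emph{twin classes}.

\begin{theo}\label{main}
A completely symmetric semigroup with $r$ branches is determined by its series in each of the following cases:
\begin{enumerate}
\item all its quadruples are degenerate;
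\item $r\geqslant6$, and no two distinct twin classes have the same cardinality $n\geqslant2$;
\item $r=5$;
\item $r=4$, and $\prod_{i<j}\xi_{ij}$ either is not a cube, or is the cube of one of the products \eqref{products}.
\end{enumerate}
\end{theo}

The first case strengthens Yamamoto's theorem, since only one of the two semigroups being compared has to come from a plane curve.

\begin{cor}\label{plane}
A completely symmetric semigroup whose series is a finite product $\prod(1-t^m)^{e_m}$, with $e_m\in\Z$, is determined by its series. In particular, a completely symmetric semigroup which has the Poincar\'e series of a plane curve is the semigroup of that curve.
\end{cor}

Theorem~\ref{main} follows from a description of the possible exceptions.

\begin{theo}\label{structure}
Let $S\neq S'$ be completely symmetric semigroups in $\N^r$ with $P_S=P_{S'}$. Then $S$ and $S'$ have four common twin classes $B_1,\ldots,B_4$ with the following properties.
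\begin{enumerate}
\item A quadruple with one branch in each $B_j$ is nondegenerate.
\item The projections of $S$ and $S'$ to $B_1\cup\dots\cup B_4$ are distinct and have the same series.
\item Either $r=4$, or two of the $B_j$ have the same cardinality $n\geqslant2$.
\end{enumerate}
If $r=4$, then $\prod_{i<j}\xi_{ij}=\Xi^3$ for an integer $\Xi$ different from the products \eqref{products}, and the intersection numbers of $S'$ are $\xi'_{ij}=\Xi/\xi_{kl}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. In this case $S'$ is unique, and for at least one branch the numerical semigroups $S_i$ and $S'_i$ differ.
\end{theo}

We do not know whether such a pair exists, so Delgado's problem is not completely solved here. It is reduced to semigroups with exactly four twin classes.

\medskip

In section~\ref{sec:cone} we compute the initial form of $P_S$ at $(1,\ldots,1)$. It is a sum over spanning trees, as for the Alexander polynomial of a link (see \cite{Hos85,Bur11}). We then try to recover the $\xi_{ij}$ from the irreducible factors of this form and of its restrictions.

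Section~\ref{sec:tree} treats the case where all quadruples are degenerate. The matrix is then described by a tree whose edges may have negative lengths. Different trees can give the same initial form, and we separate them by evaluating the series at roots of unity.

In section~\ref{sec:quad} we show that on a nondegenerate quadruple the only ambiguity is an inversion of the intersection numbers, and that one such inversion produces the four twin classes. The last section contains a descent on the maximal elements of a semigroup with two branches, which rules out some of these inversions. It ends with a curve for which nondegenerate quadruples do occur.

\section{The initial form of the Poincar\'e series}\label{sec:cone}

We begin with the results of \cite{Del26} on which the proofs rest. We then attach a homogeneous polynomial to the intersection matrix and describe it for four branches.

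\subsection{Preliminaries on completely symmetric semigroups}

Let $I=\{1,\ldots,r\}$. As in \cite{Del26}, good semigroups are assumed to be local. For $\emptyset\neq J\subseteq I$, we denote by $S_J$ the projection of $S$ to $\N^J$ and by $P_J$ its Poincar\'e series. If $S$ is completely symmetric, so is $S_J$.

An element $\alpha\in S_{\{i,j\}}$ is \emph{maximal} if no element of $S_{\{i,j\}}$ agrees with $\alpha$ in one coordinate and exceeds it in the other. The origin is maximal. By definition, $\xi_{ij}$ is the number of maximal elements of $S_{\{i,j\}}$.

\begin{theo}[\cite{Del26}]\label{facts}
Let $S$ be a completely symmetric semigroup.
\begin{enumerate}
\item We have $P_{\{i\}}=\sum_{s\in S_i}t_i^s$. For $|J|\geqslant2$ the series $P_J$ is a polynomial, and $P_{\{i,j\}}$ is the sum of the monomials $t^\alpha$ over the maximal elements $\alpha$ of $S_{\{i,j\}}$.
\item For $l\notin J$, we have $P_{J\cup\{l\}}|_{t_l=1}=\big(1-\prod_{j\in J}t_j^{\xi_{jl}}\big)P_J$.
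\item The semigroup $S$ is determined by $P_S$ together with the numbers $\xi_{ij}$.
\end{enumerate}
\end{theo}

The second statement is the analogue of the Torres formula for links. Applying it repeatedly gives
\begin{equation}\label{torres}
P_S|_{t_l=1,\ l\notin J}=P_J\prod_{l\notin J}\Big(1-\prod_{j\in J}t_j^{\xi_{jl}}\Big).
\end{equation}

From now on, $S$ and $S'$ are completely symmetric semigroups with $P_S=P_{S'}$. Objects attached to $S'$ carry a prime.

\begin{lem}\label{valuations}
Let $i\in I$. The rational function $P_{\{i\}}$ has neither a zero nor a pole at a root of unity $\zeta\neq1$ of prime power order. If $\nu$ is the valuation at a prime number, then the multisets $\{\nu(\xi_{ij})\}_{j\neq i}$ and $\{\nu(\xi'_{ij})\}_{j\neq i}$ are equal. In particular,
\begin{equation}\label{rowprod}
\prod_{j\neq i}\xi_{ij}=\prod_{j\neq i}\xi'_{ij}.
\end{equation}
\end{lem}

\begin{proof}
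The polynomial $(1-t_i)P_{\{i\}}\in\Z[t_i]$ takes the value $1$ at $1$. For a prime $\pi$ and $e\geqslant1$, the cyclotomic polynomial of order $\pi^e$ takes the value $\pi$ at $1$, so it is not a factor. By \eqref{torres} for $J=\{i\}$, the number of $j$ such that $\pi^e$ divides $\xi_{ij}$ is therefore the order of vanishing of a specialization of $P_S$ at a root of unity of order $\pi^e$.
\end{proof}

\subsection{The spanning tree form}

A \emph{weight matrix} on a finite set $I$ is a symmetric family $\xi=(\xi_{ij})_{i\neq j}$ of positive real numbers. Twins and degenerate quadruples are defined as in the introduction. The sign $\sim$ denotes equality up to a nonzero constant factor.

\begin{nota}
For $J\subseteq I$ with $|J|\geqslant2$ and for $l\notin J$, we set
$$K_J=\sum_{G}\ \prod_{\{i,j\}\in G}\xi_{ij}\ \prod_{i\in J}x_i^{\deg_G(i)-1},\qquad L_l^J=\sum_{j\in J}\xi_{jl}x_j,$$
where $G$ runs through the trees with vertex set $J$.
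\end{nota}

The form $K_J$ has degree $|J|-2$, and the coefficient of $x_i^{|J|-2}$ is $\prod_{j\in J\setminus\{i\}}\xi_{ij}$. Setting $x_l=0$ keeps only the trees in which $l$ is a leaf. Hence
\begin{equation}\label{restr}
K_{J\cup\{l\}}|_{x_l=0}=L_l^JK_J.
\end{equation}

\begin{lem}\label{initial}
For $|J|\geqslant2$, the homogeneous part of lowest degree of $P_J\big((e^{-x_j})_{j\in J}\big)$ is $K_J$.
\end{lem}

\begin{proof}
For $|J|=2$ both are equal to the intersection number. For $|J|\geqslant3$, subtract $K_J$ from the Taylor polynomial of degree $|J|-2$. By induction, Theorem~\ref{facts} and \eqref{restr}, the difference vanishes on each of the $|J|$ coordinate hyperplanes. For degree reasons it is zero.
\end{proof}

\begin{de}
Two weight matrices $\xi,\xi'$ on $I$ are \emph{equivalent} if $K_I\sim K'_I$.
\end{de}

The matrices of $S$ and $S'$ are thus equivalent. For equivalent matrices and $|J|\geqslant2$, equation \eqref{restr} gives
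\begin{equation}\label{factor}
K_J\prod_{l\notin J}L_l^J\ \sim\ K'_J\prod_{l\notin J}L'^J_l.
\end{equation}

To \emph{rescale} $\xi$ is to divide each $\xi_{ij}$ by $u_iu_j$, for some positive numbers $u_i$. Up to a constant, this changes $K_J$ by a diagonal substitution. Rescaling preserves twins and degenerate quadruples, and a simultaneous rescaling preserves equivalence.

The next factorization is of the kind studied for graphs in \cite{CPP23}.

\begin{lem}\label{split}
Let $J=A\sqcup Z$ with $A,Z\neq\emptyset$, and suppose that $\xi_{ij}=u_iu_j$ for $i\in A$ and $j\in Z$. Add an index $\infty$ with $\xi_{i\infty}=u_i$ for $i\in J$. Then
$$K_J=K_{A\cup\{\infty\}}\Big(x_A,\sum_{j\in Z}u_jx_j\Big)\,K_{Z\cup\{\infty\}}\Big(x_Z,\sum_{i\in A}u_ix_i\Big).$$
\end{lem}

\begin{proof}
If $A$ or $Z$ is a singleton, this follows from the definition. Otherwise, by \eqref{restr} and induction, the two sides agree on every coordinate hyperplane. They have degree $|J|-2$, so they are equal.
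\end{proof}

\subsection{The form of a quadruple}

On a set $J$ with four elements, a weight matrix can be written
\begin{equation}\label{normal}
\xi_{ij}=u_iu_jw_{ij},\qquad w_{ij}=w_{kl},\qquad w_{ij}w_{ik}w_{il}=1\qquad(\{i,j,k,l\}=J),
\end{equation}
with positive $u_i$ and $w_{ij}$. The quadruple $J$ is nondegenerate when the three values of $w$ are distinct. After rescaling to $u=1$, we have
\begin{equation}\label{quadric}
K_J=\sum_i x_i^2+\sum_{i<j}\Big(\frac{w_{ik}}{w_{il}}+\frac{w_{il}}{w_{ik}}\Big)x_ix_j .
\end{equation}

\begin{lem}\label{four}
The quadric $K_J$ is irreducible over $\C$ if and only if $J$ is nondegenerate. In this case, if $\xi'$ is equivalent to $\xi$ on $I\supseteq J$, there is $c>0$ such that
$$\xi'_{ij}=c\,u_iu_jw_{ij}\ \text{ on } J,\qquad\text{or}\qquad \xi'_{ij}=c\,u_iu_j/w_{ij}\ \text{ on } J.$$
In both cases $K'_J=c^3K_J$.
\end{lem}

\begin{proof}
Let $J=\{1,2,3,4\}$. If $w_{13}=w_{14}$, then \eqref{quadric} is a binary form in $x_1+x_2$ and $x_3+x_4$, so it is reducible.

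Conversely, suppose that $K_J$ has a linear factor. The restriction of $K_J$ to any two variables is a product of linear forms with positive coefficients, so we may rescale $\xi$ to make this factor $\sum x_i$. On $x_l=0$ we have
$$K_J=(\xi_{ij}\xi_{ik}x_i+\xi_{ij}\xi_{jk}x_j+\xi_{ik}\xi_{jk}x_k)(\xi_{il}x_i+\xi_{jl}x_j+\xi_{kl}x_k).$$
For each $l$, it follows that $\xi_{ij}=\xi_{ik}=\xi_{jk}$ or $\xi_{il}=\xi_{jl}=\xi_{kl}$. The same alternative holds for two values of $l$, say $1$ and $2$. Then $\xi_{13}=\xi_{14}=\xi_{23}=\xi_{24}$, and $J$ is degenerate.

If $K_J$ is irreducible, then $K'_J\sim K_J$ by \eqref{factor}. Rescale to $u=1$. The squares have equal coefficients in $K'_J$, whence $\xi'_{ij}=\xi'_{kl}$. The other coefficients show that the three points $\log\xi'_{1j}\in\R$ have the same mutual distances as the points $\log w_{1j}$. They are therefore obtained from them by a translation or a reflection.
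\end{proof}

\begin{de}
The nondegenerate quadruple $J$ is \emph{preserved} in the first case of Lemma~\ref{four}, and \emph{reversed} in the second. We call $c$ its \emph{constant}.
\end{de}

\section{Matrices whose quadruples are all degenerate}\label{sec:tree}

In this section, $\xi$ and $\xi'$ are equivalent weight matrices on a set $I$ with $r\geqslant3$ elements, and all quadruples of $\xi$ are degenerate. By Lemma~\ref{four} and \eqref{factor}, the same holds for $\xi'$. Our aim is Proposition~\ref{treecase}.

\subsection{Trees and linear factors}

We use the following form of the four-point theorem \cite{HP72,BS95}. Let $(d_{ij})$ be a real symmetric matrix such that, for any four distinct indices, two of the sums $d_{ij}+d_{kl}$, $d_{ik}+d_{jl}$, $d_{il}+d_{jk}$ are equal. Then the $d_{ij}$, $i\neq j$, are the lengths of the paths between the leaves of a tree with real edge lengths.

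We thus obtain a tree $T$ with set of leaves $I$ such that $\xi_{ij}=e^{-d(i,j)}$, where $d$ is the sum of the lengths along a path. The other vertices are called \emph{nodes}, and an edge between two nodes is \emph{inner}. We may assume that nodes have degree at least $3$ and that inner edges have nonzero length. The \emph{weight} of an inner edge is twice its length. Removing a node $v$ divides $I$ into $\deg v$ subsets, called the \emph{parts} at $v$.

For a node $v$, let $p_v(i)=-d(v,i)$ and $L_v=\sum_i e^{p_v(i)}x_i$. We regard $p_v$ as a function on $I$ up to an additive constant, and we write $\mathbf1_X$ for the indicator function of $X\subseteq I$.

\begin{lem}\label{nodes}
Let $v\neq v'$ be nodes. Let $X$ be the part at $v$ in the direction of $v'$, and let $vw$ be the corresponding edge, of weight $\lambda$. Let $X_2$ be the part at $w$ in the direction of $v'$, with $X_2=\emptyset$ if $w=v'$. Then $p_{v'}-p_v$ has a representative equal to $0$ outside $X$ and to $\lambda$ on the nonempty set $X\setminus X_2$. Moreover, $X$ is the only part at $v$ outside which $p_{v'}-p_v$ is constant.
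\end{lem}

\begin{proof}
We have $p_w-p_v=\lambda\mathbf1_X$, and the subsequent edges of the path contribute functions supported in $X_2$. There are at least three parts at $v$, so a function which is constant outside each of two different parts is constant on $I$.
\end{proof}

\begin{lem}\label{linear}
We have $K_I\sim\prod_v L_v^{\deg v-2}$, where $v$ runs through the nodes of $T$.
\end{lem}

\begin{proof}
This is immediate for $r=3$. For $r>3$, choose two leaves $i,m$ adjacent to the same node $v$, and apply Lemma~\ref{split} with $A=\{i,m\}$ and $u_j=e^{-d(v,j)}$. The first factor is proportional to $L_v$. The second is proportional to $K_{I\setminus\{m\}}$, with $x_i$ replaced by $x_i+(u_m/u_i)x_m$. We conclude by induction.
\end{proof}

\subsection{Comparison of the two trees}

Let $T'$ be the tree of $\xi'$. By Lemma~\ref{nodes}, distinct nodes of a tree give nonproportional linear forms. Lemma~\ref{linear} therefore identifies the nodes of $T$ with those of $T'$, preserving the degrees and the functions $p_v$. The edges may differ, and each node carries two partitions of $I$.

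\begin{lem}\label{parts}
Suppose that the two partitions at a node $v$ differ. Then they have no part in common, and the weights of all inner edges of $T$ and $T'$ at $v$ have the same absolute value.
\end{lem}

\begin{proof}
Exchanging the trees if necessary, there is a $T$-part $X$ contained in no $T'$-part. It has at least two elements, so it corresponds to an inner edge of $T$. By Lemma~\ref{nodes} for $T'$, the function $\mathbf1_X$ is constant outside some $T'$-part $X'$. Since $X\not\subseteq X'$, we get $X\cup X'=I$. Thus $X$ contains at least two $T'$-parts, and the other $T$-parts are proper subsets of $X'$. No part is common.

The part $X'$ corresponds to an inner edge of $T'$, of weight $\lambda'$. Let $Y$ be the $T$-part of an inner edge at $v$ of weight $\lambda$. The function $\lambda\mathbf1_Y$ is constant outside $X'$. By Lemma~\ref{nodes} for $T'$, it takes two values which differ by $\lambda'$. Hence $|\lambda|=|\lambda'|$. The edges of $T'$ are treated in the same way.
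\end{proof}

\begin{prop}\label{rigid}
If the two partitions at some node have a common part, then $\xi'\sim\xi$. This is the case if, for some $l$, the rows $(\xi_{lj})_{j\neq l}$ and $(\xi'_{lj})_{j\neq l}$ are proportional.
\end{prop}

\begin{proof}
At such a node $v$ the partitions coincide, by Lemma~\ref{parts}. Let $X$ be a part with $|X|\geqslant2$, and let $w,w'$ be the corresponding neighbours in $T,T'$. Then $p_w-p_v=\lambda\mathbf1_X$ and $p_{w'}-p_v=\lambda'\mathbf1_X$. Lemma~\ref{nodes} gives $\lambda=\lambda'$, so $w=w'$, and $I\setminus X$ is a common part at $w$. By connectedness the partitions coincide at all nodes. Each leaf is then adjacent to the same node in both trees. Hence $\xi'_{ij}=c_i\xi_{ij}$ for some numbers $c_i$, which are equal by symmetry.

For the last statement, let $v,v'$ be the nodes adjacent to $l$ in $T,T'$. Then $p_{v'}-p_v$ is constant outside the part $\{l\}$ at $v$, so $v=v'$ by Lemma~\ref{nodes}. Thus $\{l\}$ is a common part.
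\end{proof}

\begin{prop}\label{treecase}
If all quadruples of $S$ are degenerate, then $S'=S$.
\end{prop}

\begin{proof}
By Theorem~\ref{three} we may assume $r\geqslant4$. Suppose that $\xi\neq\xi'$. By \eqref{rowprod} the matrices are not proportional, so no node has a common part. In particular there are at least two nodes. By Lemma~\ref{parts}, all inner edges of both trees have weight $\pm\lambda$ for one number $\lambda\neq0$.

Choose a node $v$ which is adjacent in $T$ to exactly one node $q$. Let $B$ be the set of leaves adjacent to $v$ in $T$, let $n=|B|\geqslant2$, and fix $b\in B$. We subtract $p_v$ from all the functions $p_w$, and choose the sign of $\lambda$ so that $p_q=\lambda\mathbf1_B$. Every $p_w$ is now constant on $B$, so no inner edge of $T'$ separates two elements of $B$. These leaves are therefore adjacent in $T'$ to a single node $v'$, and $v'\neq v$.

\step{First step} We show that $p_{v'}/\lambda$ has an integer-valued representative whose sum over $I\setminus\{b\}$ lies strictly between $0$ and $r-1$.

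Let $X$ be the $T'$-part at $v$ containing $B$, and let $w$ be the corresponding neighbour. The function $p_q=\lambda\mathbf1_B$ vanishes outside $X$. By Lemma~\ref{nodes} for $T'$, the edge $vw$ has weight $\lambda$ and $X=B\sqcup C$, where $C$ is empty or is a $T'$-part at $w$. Put $D=I\setminus X$.

If $v'=w$, the representative $\mathbf1_X$ has the required property. Otherwise the $T'$-parts at $w$ are $B,C,D$, the node $v'$ has degree $n+1$, and $p_{v'}/\lambda=\mathbf1_X\pm\mathbf1_B$. For the minus sign, the sum is $|C|$, as required. For the plus sign it is
$$2(n-1)+|C|=(r-1)+(n-1-|D|),$$
and we have to check that $|D|\geqslant n$. In this case, up to constants,
$$p_w-p_q=\lambda\mathbf1_C,\qquad p_{v'}-p_q=-\lambda\mathbf1_D.$$
The $T$-part $B$ at $q$ leads to no node other than $v$. By Lemma~\ref{nodes} for $T$, each of $C$ and $D$ is thus contained in a $T$-part at $q$. Since $q$ has at least three parts, they are $B,C,D$, and $v'$ lies in the direction of $D$. As $v'$ has degree $n+1$, we get $|D|\geqslant n$.

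\step{Second step} For $j\neq b$, the numbers $\log(\xi'_{bj}/\xi_{bj})$ agree with $p_{v'}(j)$ up to a constant, and their sum is zero by \eqref{rowprod}. By the first step they belong to $(\rho+\Z)\lambda$ for some $\rho\in\Q\setminus\Z$.

Put $\theta=e^\lambda$ and $u_i=e^{-d(v,i)}$. The number $d(v,i)+d(v,j)-d(i,j)$ is a sum of weights of inner edges. The same holds in $T'$, where the distances from $v$ to the leaves differ from those in $T$ by a constant. Consequently, for all $i\neq j$,
\begin{equation}\label{cosets}
\xi_{ij}\in u_iu_j\theta^{\Z},\qquad \xi'_{ij}\in u_iu_j\theta^{\rho+\Z}.
\end{equation}
The number $\theta\neq1$ is a quotient of two products \eqref{products}, for a quadruple whose pairs are separated by exactly one inner edge. So it is rational. By \eqref{cosets}, each $u_i^2$ is rational too.

Choose a prime whose valuation $\nu$ satisfies $\nu(\theta)\neq0$, and extend $\nu$ to the positive real roots of rational numbers. In the integral group ring of $\Q/\nu(\theta)\Z$, let $z_i$ and $g$ be the basis elements given by $\nu(u_i)$ and $\rho\,\nu(\theta)$. Then $g\neq1$. With $U=\sum_i z_i$, Lemma~\ref{valuations} and \eqref{cosets} give
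$$(U-z_i)(1-g)=0\qquad\text{for all } i.$$
Summing over $i$ yields $(r-1)U(1-g)=0$. Hence $z_i(1-g)=0$, which is absurd. Therefore $\xi=\xi'$, and $S=S'$ by Theorem~\ref{facts}.
\end{proof}

\section{Nondegenerate quadruples}\label{sec:quad}

Here $\xi$ and $\xi'$ are equivalent weight matrices on $I$. We sort the indices according to their position with respect to a nondegenerate quadruple, and then treat the preserved and reversed cases separately.

\subsection{Adding a fifth index}

\begin{lem}\label{five}
Let $J$ be a nondegenerate quadruple with constant $c$, and let $m\notin J$. Exactly one of the following holds.
\begin{enumerate}
\item There are a unique $j\in J$ and $\mu_m>0$ such that $\xi_{mk}=\mu_m\xi_{jk}$ and $\xi'_{mk}=\mu_m\xi'_{jk}$ for all $k\in J\setminus\{j\}$.
\item The cubic $K_{J\cup\{m\}}$ is irreducible and proportional to $K'_{J\cup\{m\}}$, and $\xi'_{mk}=c\,\xi_{mk}$ for all $k\in J$.
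\end{enumerate}
The first case holds for $j$ as soon as $m$ and $j$ are twins in $J\cup\{m\}$ for one of the two matrices.
\end{lem}

\begin{proof}
Put $Y=J\cup\{m\}$. We first show that $K_Y$ is reducible if and only if $m$ has a twin in $Y$.

Suppose that $K_Y$ has a linear factor, and rescale so that $\xi_{mk}=1$ for $k\in J$. By \eqref{restr} and the irreducibility of $K_J$, this factor has the form $\kappa\sum_{k\in J}x_k+x_m$. The restriction of $K_Y$ to the variables $x_i,x_j,x_m$ is
$$\big(\xi_{ij}(x_i+x_j)+x_m\big)\prod_{k\in J\setminus\{i,j\}}(\xi_{ik}x_i+\xi_{jk}x_j+x_m).$$
So in the graph on $J$ formed by the pairs of weight $\kappa$, any two vertices are adjacent or have a common neighbour. Such a graph is a $4$-cycle or has a vertex $j$ of degree $3$. A $4$-cycle would make $J$ degenerate. Hence $j$ exists, and it is a twin of $m$.

Conversely, if $m$ is a twin of $j$ with ratio $\mu$, Lemma~\ref{split} gives
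\begin{equation}\label{twinfactor}
K_Y=K_J|_{x_j\mapsto x_j+\mu x_m}\cdot\Big(\xi_{jm}(x_j+\mu x_m)+\mu\sum_{k\in J\setminus\{j\}}\xi_{jk}x_k\Big).
\end{equation}

In this situation, by \eqref{factor}, the cubic $K'_Y$ has the same irreducible quadratic factor. So $m$ is a twin of some $j'$ for $\xi'$, with some ratio $\mu'$. Comparing the terms linear in $x_m$ in the quadratic factors gives $\mu\,\partial_jK_J=\mu'\,\partial_{j'}K_J$. The mixed coefficients in \eqref{quadric} are greater than $2$, so two different partial derivatives are not proportional. Hence $j=j'$ and $\mu=\mu'$, and we are in the first case.

If $K_Y$ is irreducible, then $K'_Y\sim K_Y$ by \eqref{factor}. Setting $x_m=0$ shows that $L'^J_m=c_mL^J_m$ for some $c_m>0$, and that $K'_Y=c^3c_mK_Y$. The coefficient of $x_m^3$ gives $c^3c_m=c_m^4$, so $c_m=c$.
\end{proof}

\begin{nota}
For $j\in J$, let $B_j$ consist of $j$ and of the indices $m$ for which the first case holds with this $j$. We put $\mu_j=1$, $B=\bigcup_{j\in J}B_j$ and $O=I\setminus B$. We number the indices so that $J=\{1,2,3,4\}$.
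\end{nota}

\subsection{Preserved quadruples}

\begin{prop}\label{preserved}
Assume that no quadruple is reversed. If there is a nondegenerate quadruple, or if some row of $\xi'$ is proportional to the same row of $\xi$, then $\xi'\sim\xi$.
\end{prop}

\begin{proof}
We use induction on $|I|$, the case $|I|=2$ being trivial. By Proposition~\ref{rigid} we may assume that there is a nondegenerate quadruple $J$. After multiplying $\xi'$ by a constant, we have $\xi'=\xi$ on $J$. Lemma~\ref{five} gives $\xi'_{1l}=\xi_{1l}$ for $l\notin B_1$, and $\xi'_{2m}=\xi_{2m}$ for $m\in B_1$.

Let $Y=B_1\cup J$ and $y=(\xi_{12}x_2+\xi_{13}x_3+\xi_{14}x_4)/\xi_{12}$. By Lemma~\ref{split},
$$K_Y\sim K_J\Big(\sum_{m\in B_1}\mu_mx_m,\,x_2,x_3,x_4\Big)\,K_{B_1\cup\{2\}}(x_{B_1},y).$$
The same formula holds for $\xi'$, with the same first factor and the same $y$. For $l\notin Y$, neither $L^Y_l$ nor $L'^Y_l$ is a polynomial in $x_{B_1}$ and $y$, because $l\notin B_1$. Collecting in \eqref{factor} the irreducible factors which are polynomials in $x_{B_1}$ and $y$, we find that $\xi$ and $\xi'$ are equivalent on $B_1\cup\{2\}$. Their rows of index $2$ agree on this set, so by induction they coincide on it.

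Thus the rows of index $1$ of $\xi$ and $\xi'$ are equal, and likewise those of index $2$. By \eqref{factor} the matrices are equivalent on $I\setminus\{1\}$. By induction they coincide there too.
\end{proof}

\subsection{Reversed quadruples}

Let $J$ be reversed, with the notation \eqref{normal}. Since the three values of $w$ are distinct,
\begin{equation}\label{nonprop}
\xi_{jk}/\xi_{jl}\neq\xi'_{jk}/\xi'_{jl}\qquad\text{for all distinct } j,k,l\in J.
\end{equation}

\begin{lem}\label{geometric}
Let $z_1,\ldots,z_4>0$ be such that, for each $k\in J$, the multisets $\{z_jw_{jk}\}_{j\neq k}$ and $\{z_j/w_{jk}\}_{j\neq k}$ are equal. Then one of the $w_{ij}$ is $1$. Moreover, $z_1$ is determined by $w$ and $z_2,z_3,z_4$.
\end{lem}

\begin{proof}
Comparing the sums of the squares of the logarithms gives $\sum_{j\neq k}\log w_{jk}\,\log z_j=0$ for all $k$. The matrix $(\log w_{jk})$, with zero diagonal, has the eigenvalue $0$ on constant vectors. Its other eigenvalues are $2\log w_{12}$, $2\log w_{13}$ and $2\log w_{14}$. If none of these is zero, then $z$ is constant. The three-element set $\{w_{12},w_{13},w_{14}\}$ is then stable under inversion, so it contains $1$, a contradiction.

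For the last statement, choose $k$ with $w_{1k}\neq1$. The equality of multisets for $k$ determines the formal difference $[z_1w_{1k}]-[z_1/w_{1k}]$, and hence $z_1$.
\end{proof}

\begin{prop}\label{reversed}
Let $J$ be reversed, and assume that \eqref{rowprod} holds.
\begin{enumerate}
\item The $B_j$ are twin classes for both matrices.
\item If $|B_j|\geqslant2$, then $|B_k|=|B_j|$ for some $k\neq j$.
\item If $O\neq\emptyset$, then one of the $w_{ij}$ is $1$, and $\xi'_{om}=\xi_{om}$ for all $o\in O$ and $m\in B$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{First step.} Let $m\in B_1\setminus\{1\}$. The quadruple $\widetilde J=\{m,2,3,4\}$ is reversed, with the same $w$ and $c$, and with $u_m=\mu_mu_1$. We check that its partition $\widetilde B_1,\ldots,\widetilde B_4,\widetilde O$ is that of $J$.

Both $B_1$ and $\widetilde B_1$ consist of the $l\notin\{2,3,4\}$ whose row in $\xi$ is proportional on $\{2,3,4\}$ to the row of index $1$. For $l\notin B_1\cup J$, by \eqref{nonprop}, each of the conditions $l\in O$ and $l\in\widetilde O$ means that the rows of index $l$ of $\xi$ and $\xi'$ are proportional on $\{2,3,4\}$. Finally, if $l$ belonged to $B_2\cap\widetilde B_3$, say, we would have
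$$\xi'_{24}/\xi_{24}=\xi'_{l4}/\xi_{l4}=\xi'_{34}/\xi_{34},$$
contrary to \eqref{nonprop}. The same argument applies to each $B_j$. It follows that
\begin{equation}\label{outside}
\xi'_{om}=c\,\xi_{om}\qquad\text{for all } o\in O,\ m\in B.
\end{equation}

\step{Second step} We prove that $\xi_{ml}=\mu_m\xi_{1l}$ for $m\in B_1\setminus\{1\}$ and $l\neq1,m$. For $l\in B\setminus B_1$ this follows from the first step.

Let $l\in O$. Restricting $K_{J\cup\{l\}}\sim K'_{J\cup\{l\}}$ to the variables $x_k,x_l$ shows that the multisets $\{\xi_{jk}/\xi_{jl}\}$ and $\{\xi'_{jk}/\xi'_{jl}\}$, indexed by $j\in J\setminus\{k\}$, are equal. So the numbers $z_j=u_j/\xi_{jl}$ satisfy the hypothesis of Lemma~\ref{geometric}. In particular, one of the $w_{ij}$ is $1$; this conclusion does not use the index $m$. Applying the same lemma to $\widetilde J$ gives $u_m/\xi_{ml}=u_1/\xi_{1l}$, as required. By symmetry, we also have $\xi'_{ml}=\mu_m\xi'_{1l}$ for all $l\notin B_1$.

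Now let $l\in B_1$, and put $Y=J\cup\{m\}$. By \eqref{factor}, the form $L_l^Y$ is proportional to the linear factor of $K'_Y$, or to some $L'^Y_{l'}$. Restricting to $x_2,x_3,x_4$ and using \eqref{twinfactor} and \eqref{nonprop}, we exclude the first possibility, as well as $l'\in B_1$. Thus $l'\notin B_1$, and $\xi_{ml}/\xi_{1l}=\xi'_{ml'}/\xi'_{1l'}=\mu_m$.

The elements of $B_j$ are therefore twins of $j$. Conversely, no other element of the nondegenerate quadruple $J$ is a twin of $j$, and a twin outside $J$ lies in $B_j$ by Lemma~\ref{five}. By symmetry this also holds for $\xi'$, which proves (1).

\step{Third step} Cancelling $K_J$ and the factors indexed by $O$ in \eqref{factor}, we get
$$\prod_{m\in B\setminus J}L^J_m\sim\prod_{m\in B\setminus J}L'^J_m.$$
The forms $L^J_m$ with $m\in B_j\setminus\{j\}$ are proportional to each other. Forms coming from different classes are not, since $J$ is nondegenerate. The same holds for $\xi'$. By \eqref{nonprop}, the forms coming from $B_j$ on the left are not proportional to those coming from $B_j$ on the right. Comparing multiplicities gives (2).

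\step{Fourth step} Let $o\in O$ and $Y=J\cup\{o\}$. For $m\in B_j\setminus\{j\}$, the form $L^Y_m$ is not proportional to any $L'^Y_{o'}$ with $o'\in O\setminus\{o\}$. Indeed, by \eqref{outside} this would put $o'$ in $B_j$. Since $K_Y\sim K'_Y$, equation \eqref{factor} gives
$$\prod_{m\in B\setminus J}L'^Y_m=\gamma\prod_{m\in B\setminus J}L^Y_m$$
for a constant $\gamma$. The pure power of $x_o$ shows that $\gamma=c^{|B|-4}$. The pure power of $x_1$, together with \eqref{outside} and $K'_J=c^3K_J$, then yields
$$\prod_{l\neq1}\xi'_{1l}=c^{|I|-1}\prod_{l\neq1}\xi_{1l}.$$
So $c=1$ by \eqref{rowprod}, and (3) follows.
\end{proof}

\section{A descent on maximal elements and the proof of the theorems}

So far we have used only identities between series. We now bring in the additive structure of $S$, in order to exclude the value $1$ which appears in Proposition~\ref{reversed}.

\subsection{Four branches}

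\begin{prop}\label{descent}
Let $r=4$, and suppose that the quadruple $I$ is reversed for the matrices of $S$ and $S'$. Then none of the $w_{ij}$ is equal to $1$.
\end{prop}

\begin{proof}
By \eqref{rowprod} the constant $c$ is $1$. Suppose that the statement is false. After renumbering,
$$w_{14}=1,\qquad w_{12}=a>1,\qquad w_{13}=1/a.$$
The vectors $(\xi_{13},\xi_{23})$ and $(\xi'_{14},\xi'_{24})$ are the multiples of $(u_1,au_2)$ by $u_3/a$ and $u_4$. The vectors $(\xi_{14},\xi_{24})$ and $(\xi'_{13},\xi'_{23})$ are the multiples of $(au_1,u_2)$ by $u_4/a$ and $u_3$. So there are linearly independent $g,h\in\N^2$, and two pairs $(p_1,q_1)$, $(p_2,q_2)$ of coprime positive integers, such that
$$(\xi_{13},\xi_{23})=p_1g,\quad(\xi'_{14},\xi'_{24})=q_1g,\quad(\xi_{14},\xi_{24})=p_2h,\quad(\xi'_{13},\xi'_{23})=q_2h.$$
They satisfy
\begin{equation}\label{coincide}
q_1g_1=p_2h_1,\quad q_1g_2>p_2h_2,\qquad q_2h_2=p_1g_2,\quad q_2h_1>p_1g_1,\qquad \frac{q_1q_2}{p_1p_2}=a^2>1.
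\end{equation}

Put $\Gamma=S_{\{1,2\}}$. The vector of intersection numbers of a further branch belongs to this projection (see \cite{Del26}; for a curve, it is the value of an equation of that branch). Thus $p_1g$ and $p_2h$ lie in $\Gamma$. Equation \eqref{torres} reads
\begin{equation}\label{pair}
P_{\{1,2\}}\,(1-t^{p_1g})(1-t^{p_2h})=P'_{\{1,2\}}\,(1-t^{q_1g})(1-t^{q_2h}).
\end{equation}

\step{First step} We show that $\xi_{12}$ divides the two integers
$$q_1q_2g_1=q_2\xi_{14}=p_2\xi'_{13}\qquad\text{and}\qquad q_1q_2h_1=q_1\xi'_{13}.$$
Let $\nu$ be the valuation at a prime $\pi$. There is nothing to prove at $\pi$ if $\nu(\xi_{12})=\nu(\xi'_{13})$. Otherwise, since $\xi_{14}=\xi'_{14}$, Lemma~\ref{valuations} gives $\nu(\xi_{12})=\nu(\xi'_{12})$ and $\nu(\xi_{13})=\nu(\xi'_{13})$. As $q_1\xi_{13}=p_1\xi_{14}$, both integers then have valuation at least $\max(\nu(\xi_{13}),\nu(\xi_{14}))$.

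Suppose that $e=\nu(\xi_{12})$ exceeds this maximum, and let $\zeta$ be a root of unity of order $\pi^e$. By Lemma~\ref{valuations},
$$P_{\{1,3\}}(\zeta,1)=(1-\zeta^{\xi_{13}})P_{\{1\}}(\zeta)\neq0,$$
and $\zeta^{\xi_{14}}\neq1$. By \eqref{torres} for $S$, the zero set of $P_S(t_1,1,t_3,1)$ near $(\zeta,1)$ is the smooth curve $t_1^{\xi_{12}}t_3^{\xi_{23}}=1$. By \eqref{torres} for $S'$, it contains the curve $t_1^{\xi'_{12}}t_3^{\xi'_{23}}=1$, which also passes through $(\zeta,1)$. Comparing tangents contradicts \eqref{nonprop}.

\step{Second step} Let $M$ be the set of $(i,j)\in\Z^2$ such that $ig+jh$ is a maximal element of $\Gamma$. It contains $(0,0)$. We show that $M$ is a product.

Since $P_{\{1,2\}}(t,1)=(1-t^{\xi_{12}})P_{\{1\}}(t)$, the $\xi_{12}$ maximal elements have distinct first coordinates modulo $\xi_{12}$. By the first step, $g_1$ and $h_1$ generate a subgroup of $\Z/\xi_{12}\Z$ of order at most $q_1q_2$. Hence $|M|\leqslant q_1q_2$.

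Put $X=t^g$, $Y=t^h$ and $F=\sum_{(i,j)\in M}X^iY^j$. Keeping in \eqref{pair} the exponents which lie in $\Z g+\Z h$, we get
\begin{equation}\label{coset}
F\,(1-X^{p_1})(1-Y^{p_2})=F'\,(1-X^{q_1})(1-Y^{q_2}),
\end{equation}
where $F'$ is a Laurent polynomial with nonnegative coefficients. Therefore $F$ is divisible by $1+\dots+X^{q_1-1}$ and by $1+\dots+Y^{q_2-1}$. Each row of $M$ is thus equidistributed modulo $q_1$, and each column modulo $q_2$. There are at least $q_2$ nonempty rows, each with at least $q_1$ elements, and similarly for columns. The bound on $|M|$ forces
$$M=A_1\times A_2,$$
where $A_k$ is a complete set of residues modulo $q_k$. It contains $0$, and it is contained in $\N$ because $\Gamma\subseteq\N^2$.

Dividing \eqref{coset} by $1-Y$ and setting $Y=1$ shows that
$$(1-X^{p_1})\sum_{i\in A_1+q_1\N}X^i$$
has nonnegative coefficients. So $A_1+q_1\N$ is stable under addition of $p_1$, and it contains $p_1\N$. Similarly, $p_2\N\subseteq A_2+q_2\N$.

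\step{Third step} Let $n$ be the least positive integer with $np_1\notin A_1$. We can write $np_1=\alpha+n'q_1$ with $\alpha\in A_1$ and $1\leqslant n'\leqslant np_1/q_1$. By \eqref{coincide}, the element $np_1g\in\Gamma$ has the same first coordinate as $\alpha g+n'p_2h$, and a larger second coordinate. The latter point is thus not maximal, which means that $n'p_2\notin A_2$.

We can therefore write $n'p_2=\beta+n''q_2$ with $\beta\in A_2$ and $1\leqslant n''\leqslant n'p_2/q_2$. The element $n'p_2h\in\Gamma$ has the same second coordinate as $n''p_1g+\beta h$, and a larger first coordinate. Hence $n''p_1\notin A_1$. But $n''\leqslant n/a^2<n$, which contradicts the choice of $n$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{structure}]
By Theorem~\ref{facts} and \eqref{rowprod}, the matrices $\xi$ and $\xi'$ are not proportional. By Proposition~\ref{treecase} there is a nondegenerate quadruple. By Proposition~\ref{preserved} there is then a reversed quadruple $J$.

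Proposition~\ref{reversed} provides the twin classes $B_j$. Replacing a branch by a twin multiplies the three products \eqref{products} by the same number, whence (1). By Proposition~\ref{reversed}\,(3) and \eqref{torres}, we have $P_B=P'_B$. Moreover $S_B\neq S'_B$, since $\xi\neq\xi'$ on $J$. This is (2).

If some $B_j$ has at least two elements, (3) follows from Proposition~\ref{reversed}\,(2). Otherwise $B=J$, and Proposition~\ref{descent} applies to $S_J$ and $S'_J$. No $w_{ij}$ is equal to $1$, so $O=\emptyset$ and $r=4$.

Finally, let $r=4$. Then $c=1$ by \eqref{rowprod}. With $\Xi=u_1u_2u_3u_4$, we have
$$\prod_{i<j}\xi_{ij}=\Xi^3,\qquad \xi'_{ij}\xi_{kl}=\Xi,\qquad \xi_{ij}\xi_{kl}=w_{ij}^2\,\Xi\neq\Xi.$$
In particular $\Xi$ is an integer, and $S'$ is unique by Theorem~\ref{facts}. Suppose that $S_k=S'_k$ for all $k$. Then \eqref{torres} gives $\prod_{j\neq k}(1-t^{\xi_{jk}})=\prod_{j\neq k}(1-t^{\xi'_{jk}})$, so the multisets $\{\xi_{jk}\}_{j\neq k}$ and $\{\xi'_{jk}\}_{j\neq k}$ are equal. By Lemma~\ref{geometric} with $z=u$, one of the $w_{ij}$ is $1$. This contradicts Proposition~\ref{descent}.
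\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{plane}]
Each hypothesis of Theorem~\ref{main} is incompatible with the conclusion of Theorem~\ref{structure}. For $r=5$, note that four classes, two of which are not singletons, require six branches.

Suppose that $r\geqslant4$ and that $P_S$ is a product of powers of binomials. By Lemma~\ref{initial}, the polynomial $K_I$ is a quotient of products of linear forms, hence a product of linear forms. By \eqref{restr} so is every $K_J$, and all quadruples are degenerate by Lemma~\ref{four}. The semigroup of a plane curve is completely symmetric, and its series has this shape \cite{EN85,CDG03}.
\end{proof}

\subsection{An example}

The following curve shows that the cases (3) and (4) of Theorem~\ref{main} are not contained in the case (1).

\begin{ex}
Take indices modulo $5$, and let $(b_1,\ldots,b_5)=(2,3,1,1,1)$. Consider a skew-symmetric $5\times5$ matrix with entries $\pm x_i$ in position $(i+2,i+3)$ and $\pm x_i^{b_i}$ in position $(i+1,i+4)$. Let $R$ be the quotient of $\C\{x_1,\ldots,x_5\}$ by its five Pfaffians
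$$x_i^{b_i+1}\pm x_{i-1}x_{i+1}\pm x_{i-2}^{b_{i-2}}x_{i+2}^{b_{i+2}}.$$
Counting monomials gives
\begin{align*}
\dim R/(x_{i+2},x_{i+3})&=b_i(b_{i-1}+1)(b_{i+1}+1)+b_{i-1}b_{i+1},\\
\dim R/(x_{i-1},x_{i+1})&=(b_{i+2}+1)(b_{i+3}+1)+b_i.
\end{align*}
In particular $R$ has dimension $2$, so it is Gorenstein by \cite{BE77}. The numbers $\dim R/(x_i,x_j)$ form the matrix
$$\begin{pmatrix}\cdot&5&7&9&11\\5&\cdot&8&7&6\\7&8&\cdot&19&13\\9&7&19&\cdot&20\\11&6&13&20&\cdot\end{pmatrix}.$$
The curve $x_i=0$ is Cohen--Macaulay, is defined by binomials, and meets the other coordinate hyperplanes only at the origin. It is therefore a reduced union of torus translates of one monomial curve. The number of translates divides every entry of row $i$, so it is $1$.

Thus $x_1\cdots x_5=0$ is a reduced curve with five branches, and every union of these branches is Gorenstein. Its semigroup is completely symmetric, with the above intersection matrix. For the quadruple $\{1,2,3,4\}$, the products \eqref{products} are $95$, $49$ and $72$. They are distinct, and their product is not a cube. By Theorem~\ref{main}, the semigroup and its projection to the first four branches are both determined by their series, although neither series is a product of powers of binomials.
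\end{ex}

\begin{remar}
The case left open for $r=4$ cannot be decided from the initial form, since \eqref{quadric} is invariant under $w\mapsto1/w$. The descent does not apply to it either, because it relies on the two equalities of coordinates in \eqref{coincide}.
\end{remar}

\begin{thebibliography}{CDG03}

\bibitem[BS95]{BS95} H.-J.~Bandelt and M.A.~Steel, Symmetric matrices representable by weighted trees over a cancellative abelian monoid, \emph{SIAM J. Discrete Math.} 8 (1995), 517--525.

\bibitem[BDF00]{BDF00} V.~Barucci, M.~D'Anna and R.~Fr\"oberg, Analytically unramified one-dimensional semilocal rings and their value semigroups, \emph{J. Pure Appl. Algebra} 147 (2000), 215--254.

\bibitem[BE77]{BE77} D.A.~Buchsbaum and D.~Eisenbud, Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$, \emph{Amer. J. Math.} 99 (1977), 447--485.

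\bibitem[Bur11]{Bur11} A.~Buryak, First non-zero terms for the Taylor expansion at $1$ of the Conway potential function, \emph{Moscow Univ. Math. Bull.} 66 (2011).

\bibitem[CDG03]{CDG03} A.~Campillo, F.~Delgado and S.M.~Gusein-Zade, The Alexander polynomial of a plane curve singularity via the ring of functions on it, \emph{Duke Math. J.} 117 (2003), 125--156.

\bibitem[CPP23]{CPP23} D.~Cherkashin, F.~Petrov and P.~Prozorov, On stability of spanning tree degree enumerators, \emph{Discrete Math.} 346 (2023).

\bibitem[Del88]{Del88} F.~Delgado de la Mata, Gorenstein curves and symmetry of the semigroup of values, \emph{Manuscripta Math.} 61 (1988), 285--296.

\bibitem[Del26]{Del26} F.~Delgado, Completely symmetric good semigroups and Poincar\'e series, preprint, arXiv:2611.38996 (2026).

\bibitem[EN85]{EN85} D.~Eisenbud and W.~Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, Princeton University Press, 1985.

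\bibitem[HP72]{HP72} S.L.~Hakimi and A.N.~Patrinos, The distance matrix of a graph and its tree realization, \emph{Quart. Appl. Math.} 30 (1972), 255--269.

\bibitem[Hos85]{Hos85} J.~Hoste, The first coefficient of the Conway polynomial, \emph{Proc. Amer. Math. Soc.} 95 (1985), 299--302.

\bibitem[Yam84]{Yam84} M.~Yamamoto, Classification of isolated algebraic singularities by their Alexander polynomials, \emph{Topology} 23 (1984), 277--287.

\end{thebibliography}

\end{document}
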